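# Which Hessians force local non-solvability at a double characteristic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that a differential operator is not locally solvable if its Hessian at a double characteristic is non-dissipative and satisfies a bracket condition and certain rank conditions. We determine exactly which Hessians force non-solvability. For every other Hessian we give a locally solvable operator. In particular, Müller's rank thresholds 17 and 9 can both be replaced by 5, which is optimal. We also characterize local solvability of $\sum a_{jk}X_jX_k$ on Heisenberg groups for all complex symmetric matrices $(a_{jk})$.

## 1. Introduction

Let $P$ be a differential operator with smooth coefficients and principal symbol $p$. It is *locally solvable* at $x_0$ if $C_0^\infty(U)\subset P\mathcal D'(U)$ for some neighbourhood $U$ of $x_0$. We write $D=-i\partial$ and
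$$\{f,g\}=H_fg=\partial_\eta f\cdot\partial_yg-\partial_yf\cdot\partial_\eta g.$$
Two functions *commute* if their bracket vanishes.

Let $Q=a+ib\neq0$ be a complex quadratic form on the symplectic space $\mathbb R^{2d}$. We say that $P$ has *Hessian $Q$* at $\rho=(x_0,\xi_0)$, $\xi_0\ne0$, if the second order Taylor polynomial of $p$ at $\rho$ equals $Q(y,\eta)$ in some linear symplectic coordinates $(y,y',\eta,\eta')$ centred at $\rho$. The variables $y',\eta'$ may be absent.

For example, let $P=\sum\alpha_{jk}(x)X_jX_k+{}$lower order terms, where the real vector fields $X_j$ have symbols $iq_j$ vanishing at $\rho$. If the matrix $(\{q_j,q_k\}(\rho))$ is invertible, then $P$ has Hessian $-\sum\alpha_{jk}(x_0)v_jv_k$, with the bracket given by this matrix. This is the setting of [M1].

Put $\mathcal P=\operatorname{span}_{\mathbb R}(a,b)$. Let minrank and maxrank be the extreme ranks of its nonzero elements. Let $\mathcal K=\ker a\cap\ker b$, so that $\operatorname{codim}\mathcal K\ge\operatorname{maxrank}$. Consider the conditions:

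**(a)** $\mathcal P$ contains no nonzero semidefinite form.

**(b)** $a$, $b$ and $\{a,b\}$ are linearly independent.

### Previous results

The best general result known to me is due to Müller. He proved it for second order operators in [M1] and for all orders in [M2, Theorem 1.2]. It says that $P$ is not locally solvable at $x_0$ if (a) and (b) hold and either

- minrank $\ge3$ and maxrank $\ge17$, or
- minrank $=2$, maxrank $\ge9$, and $\mathcal K$ is zero or symplectic.

The optimal thresholds and the low rank cases are left open in [M2, Remarks 1.3(iii)].

For operators $\sum\lambda_{jk}X_jY_k$ on the Heisenberg group $\mathbb H_d$ that satisfy (b) and do not live on a smaller Heisenberg group, Müller and Peloso [MP] proved non-solvability when $d\ge7$. Solvable examples are known on $\mathbb H_2$ [KM] and on $\mathbb H_3$ [MP]. Homogeneous left-invariant second order operators with real principal part were treated completely by Müller and Ricci [MR]. For dissipative ones see [M3].

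### New results

We single out two families of forms.

**Type B.** $Q=w_1M_1+w_2M_2$, where

- $w_1,w_2$ are independent commuting real linear forms;
- $M_1,M_2$ are complex combinations of two independent commuting real linear forms $u_1,u_2$;
- $\operatorname{Im}(\overline{M_1}M_2)$ is nonzero and semidefinite.

**Type H.** A nonzero complex multiple of $Q$ equals $a+ikl$, where $a$ is a real quadratic form, $k,l$ are real linear forms, $\{l,k\}=\{l,a\}=0$, and $a\ge0$ on $\{k=0\}$.

Call $Q$ **obstructive** if it satisfies (a) and (b) and is of neither type. Call $Q$ **diagonal** if $Q=\sum\lambda_j(y_j^2+\eta_j^2)$, $\lambda_j\in\mathbb C$, in some symplectic coordinates.

On $\mathbb H_d=\mathbb R^d_x\times\mathbb R^d_{x'}\times\mathbb R_t$ take the left-invariant operators
$$\hat y_j=D_{x_j},\qquad \hat\eta_j=D_{x_j'}-x_jD_t,\qquad T=D_t.$$
Define $\hat k$ for every linear form $k$ by linearity. Define $L_Q$ by the rule $kl\mapsto\frac12(\hat k\hat l+\hat l\hat k)$. Then $L_Q+\alpha T$ has Hessian $Q$ at $(0,dt)$.

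**Theorem 1.**

1. If $Q$ is obstructive, no operator with Hessian $Q$ at a point $(x_0,\xi_0)$ is locally solvable at $x_0$.
2. If $Q$ is not obstructive, then $L_Q+\alpha T$ is locally solvable for some $\alpha\in\mathbb C$. One can take $\alpha=0$ unless $Q$ is diagonal.

Thus part 1 is the strongest possible non-solvability theorem in terms of the Hessian alone. When the Hessian is not obstructive, solvability of an individual operator may still depend on its other terms.

**Corollary 2.** Assume (a), (b) and $\operatorname{codim}\mathcal K\ge5$ (for instance, maxrank $\ge5$). Assume that minrank $\ge3$, or that $\mathcal K$ is zero or symplectic. Then $Q$ is obstructive, and $a,b$ have a common real zero at which $\{a,b\}\neq0$.

The number 5 is optimal in both of Müller's cases. When minrank $=2$, no lower bound on maxrank can replace the condition on $\mathcal K$.

The discussion in [M2] mentions maxrank 6 as exceptional, citing [KM, MP]. Corollary 2 shows that it is not. The exceptional forms $\eta\cdot\Lambda y$ on $\mathbb R^6$ have maxrank at most 4 (see Section 5).

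**Theorem 3.** If $Q$ is not diagonal, $L_Q$ is locally solvable if and only if $Q$ is not obstructive. If $Q$ is diagonal, $L_Q$ is locally solvable if and only if there are $c,N>0$ with
$$\Big|\sum_j\lambda_j(2k_j+1)\Big|\ge c(2+|k|)^{-N}\qquad\text{for all }k\in\mathbb N_0^d.$$

**Corollary 4.** The Müller–Peloso theorem holds for all $d\ge4$.

I claim no novelty for the dissipative, real and diagonal cases of Theorem 3. The Diophantine condition is that of [MR], and solvability for type B overlaps with [KM, MP]. Proofs of all cases are included.

## 2. Pencils of real quadrics

We use two classical facts.

**(F1)** If an irreducible real polynomial takes both signs, it divides every real polynomial that vanishes on its real zeros [BCR, Theorem 4.5.1]. Consequently, a quadratic form vanishing on the zeros of an indefinite quadratic form $q$ is a multiple of $q$. (If $q$ is reducible, apply the first statement to its two factors.)

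**(F2)** Two real quadratic forms in at least three variables with no common nonzero real zero have a positive definite linear combination (Finsler; Calabi [C]).

Let $Z=\{a=b=0\}$ be the real zero set.

**Lemma 5.** Let $k,l$ be independent real linear forms. If $a\ge0$ on $\{k=0\}$ and on $\{l=0\}$, then $a-tkl\ge0$ for some $t\in\mathbb R$.

*Proof.* Let $\Pi=\{k=l=0\}$. A vector in the kernel of $a|_\Pi$ lies in the kernels of both semidefinite restrictions, and hence in $\ker a$. Therefore $\Pi$ has an $a$-orthogonal complementary plane. On that plane $a=\alpha k^2+\beta l^2+tkl$ with $\alpha,\beta\ge0$. ∎

The next lemma is a real counterpart of known results over $\mathbb C$; compare [HB, Lemma 3.2] and [Sh]. Its proof uses the classical projection from a smooth point.

**Lemma 6.** Let $a,b$ be independent and satisfy (a). Suppose that no nonzero complex combination of $a,b$ is a product of two complex linear forms. Then every real quadratic form $c$ vanishing on $Z$ belongs to $\mathcal P$.

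*Proof.* Every nonzero element of $\mathcal P$ is indefinite of rank at least 3, and so is irreducible.

*Step 1: there is $e\in Z$ at which $da,db$ are independent.* By (F2), applied modulo $\mathcal K$, there is $e\in Z\setminus\mathcal K$. If the differentials at $e$ are dependent, change the basis of $\mathcal P$ so that $db(e)=0$ and $l:=da(e)\neq0$. Then
$$a(v+te)=a(v)+tl(v),\qquad b(v+te)=b(v).$$
By (F1) there is $v$ with $b(v)=0$, $db(v)\ne0$ and $l(v)\ne0$. Choose $t$ with $a(v+te)=0$. At this point $\partial_ea\neq0=\partial_eb$ and $db\ne0$, as required.

*Step 2: projection from $e$.* Take $e$ as in Step 1 and coordinates $(t,v)$ with $e=(1,0)$. Then
$$a=tl_1(v)+a_0(v),\qquad b=tl_2(v)+b_0(v),$$
with $l_1,l_2$ independent. Since $c$ vanishes on the manifold $Z$ near $e$, its differential $dc(e)$ is a combination of $da(e)$ and $db(e)$. After subtracting an element of $\mathcal P$, we may assume that $c=c(v)$. Suppose that $c\ne0$.

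Put $f=l_1b_0-l_2a_0$. If $f(v)=0$ and $l_1(v)\neq0$, then $(-a_0(v)/l_1(v),v)\in Z$. Hence $l_1c$ vanishes on the real zeros of $f$.

No nonzero element of $\operatorname{span}(l_1,l_2)$ divides $f$. Indeed, after a change of basis of $\mathcal P$ such an element would be $l_1$. It would then divide $a_0$, and hence $a$. In particular $f\ne0$.

The cubic $f$ takes both signs. If it were irreducible, it would divide $l_1c$ by (F1), which is impossible. So $f=mg$, with $m$ real linear and independent of $l_1,l_2$. By (F1), $m$ divides $c$. Reducing modulo $m$ gives linear forms $h,m_1,m_2$ with
$$a_0=l_1h+mm_1,\qquad b_0=l_2h+mm_2,\qquad g=l_1m_2-l_2m_1.$$

The form $g$ vanishes on $\Pi=\{l_1=l_2=0\}$. If it factored over $\mathbb R$, one factor would lie in $\operatorname{span}(l_1,l_2)$, which we have excluded. If it were irreducible and indefinite, it would divide $c$ by (F1), which is impossible because $m$ divides $c$.

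Thus $g$ is semidefinite, so $dg=0$ on $\Pi$. This means that $m_1,m_2\in\operatorname{span}(l_1,l_2)$. Choose a complex eigenvector $(\alpha,\beta)\ne0$, so that $\alpha m_1+\beta m_2=\lambda(\alpha l_1+\beta l_2)$. Then
$$\alpha a+\beta b=(t+h+\lambda m)(\alpha l_1+\beta l_2),$$
contrary to the hypothesis. Hence $c=0$. ∎

**Proposition 7.** Assume (a) and (b), and suppose that $c=\{a,b\}$ vanishes on $Z$. Then $Q$ is of type B, of type H, or of one of the following two types.

- **Type S.** $Q=\alpha z^2+\beta\bar z^2$ with $|\alpha|\neq|\beta|$, where $z=y_1+i\eta_1$ in suitable symplectic coordinates.
- **Type C.** A nonzero multiple of $Q$ is $km+l^2+ikl$, where $k,l,m$ are independent real linear forms, $\{k,l\}\neq0$ and $\{m,l\}=0$.

*Proof.* We may let $a,b$ be any basis of $\mathcal P$. Then $Q$ is a multiple of $a+\tau b$ with $\tau\notin\mathbb R$.

Suppose first that $a,b$ are *binary*, that is, forms in the same two linear forms. By (b), these two do not commute. The determinant is a Lorentzian form on the space of binary quadratic forms, and by (a) it is negative definite on $\mathcal P$. So $\mathcal P$ is the orthogonal complement of a definite form, which we may take to be a multiple of $y_1^2+\eta_1^2$. Then $\mathcal P=\operatorname{span}(y_1^2-\eta_1^2,y_1\eta_1)$, and $Q$ has type S.

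In general, Lemma 6 and (b) show that the complex span of $a,b$ contains a nonzero product $zw$ of linear forms.

**Case 1: no nonzero element of $\mathcal P$ is a product of real linear forms.** By this assumption and (a), none of $z,w,zw$ is a multiple of a real form. Hence
$$Q=\alpha zw+\beta\bar z\bar w,\qquad|\alpha|\neq|\beta|,\qquad Z=\{z=0\}\cup\{w=0\}.$$
If these two subspaces of codimension two coincide, we are in the binary case. Otherwise, note that $c$ is a nonzero multiple of
$$\{zw,\bar z\bar w\}=\{z,\bar z\}|w|^2+\{w,\bar w\}|z|^2+\{z,\bar w\}w\bar z+\{w,\bar z\}z\bar w.$$
Restricting to each subspace gives $\{z,\bar z\}=\{w,\bar w\}=0$. Put $w=w_1+iw_2$, $M_1=\alpha z+\beta\bar z$ and $M_2=i(\alpha z-\beta\bar z)$. Then $\operatorname{Im}(\overline{M_1}M_2)=(|\alpha|^2-|\beta|^2)|z|^2$, so $Q$ has type B.

**Case 2: $b=kl$ with $k,l$ real.** By (a), $k$ and $l$ are independent. Let $a_k,a_l$ be the restrictions of $a$ to $\{k=0\}$ and $\{l=0\}$.

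Neither restriction is zero. For if, say, $a=km$, then $k,l,m$ are independent by (a) and (b). Since $c$ vanishes on $\{k=0\}$ and on $\{l=m=0\}$, it lies in $k\cdot\operatorname{span}(l,m)=\mathcal P$. This contradicts (b).

If both restrictions are semidefinite, their signs are opposite by Lemma 5 and (a). Then $a$ vanishes on $\Pi=\{k=l=0\}$, and semidefiniteness gives $\Pi\subset\ker a$. This is the binary case.

So assume that $a_l$ is indefinite. By (F1) there is $\lambda\in\mathbb R$ with
$$c=k\{a,l\}=\lambda a\quad\text{on }\{l=0\}.\tag{1}$$
Whenever $a$ has the form $km+lm'$, the forms $k,l,m$ are independent, because $a_l$ is indefinite. In that situation $c=\{k,l\}km+\{m,l\}k^2$ on $\{l=0\}$, so
$$\{m,l\}=0,\qquad\{k,l\}=\lambda.\tag{2}$$
Up to the sign of $a$, three possibilities remain.

*(i) $a_k$ is indefinite.* Then $c=\lambda'a$ on $\{k=0\}$ for some $\lambda'$. We have $\lambda'\ne\lambda$, since otherwise $kl$ would divide $c-\lambda a$. Thus $a$ vanishes on $\Pi$, so $a=km+lm'$. By (2) and its symmetric version, $\{m,l\}=\{m',k\}=0$, and $k,l,m'$ are independent. So
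$$a+\tau b=k(m+\tau l)+m'l$$
has type B, with $(w_1,w_2)=(k,m')$ and $\operatorname{Im}(\overline{M_1}M_2)=-(\operatorname{Im}\tau)l^2$.

*(ii) $a_k\ge0$ and $\lambda\neq0$.* By (1), $a=km+lm'$. Since $a_k$ is nonzero and nonnegative, $m'$ is a positive multiple of $l$ modulo $k$. After rescaling $a$ and changing $m$, we have $a=km+l^2$, and (2) applies. Absorb $(\operatorname{Re}\tau)l$ into $m$, and rescale $k$ and $m$ inversely. This gives type C.

*(iii) $a_k\geq0$ and $\lambda=0$.* By (1), $\{a,l\}=\mu l$ for some $\mu$. Suppose that $\{k,l\}\neq0$. Then $a-\mu kl/\{k,l\}$ is constant along the vector $H_l$, which is transversal to $\{k=0\}$. This form is therefore nonnegative, contradicting (a).

So $\{k,l\}=0$, and $H_l$ lies in $\{k=0\}$. Also $2a(H_l)=H_l^2a=0$. Hence $H_l\in\ker a_k$, which gives $\mu=0$. Absorbing $(\operatorname{Re}\tau)kl$ into $a$ and $\operatorname{Im}\tau$ into $l$ gives type H. ∎

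## 3. Non-solvability: proof of Theorem 1(1)

We use two consequences of local solvability of $P$ at $x_0$.

**(N1)** For some neighbourhood $\omega$ of $x_0$ and some $C,N$,
$$|(g,v)|\le C\|g\|_{C^N}\|P^*v\|_{C^N},\qquad g,v\in C_0^\infty(\omega).$$
This is [H1, Lemma 6.1.2].

**(N2)** Over some neighbourhood of $x_0$, $\operatorname{Im}p$ does not take both signs on any null bicharacteristic arc of $\operatorname{Re}p$.

For a change from $-$ to $+$, (N2) is the Moyer–Hörmander theorem [H2, Theorem 26.4.7 and Corollary 26.4.8]. That theorem is microlocal. On an arc with a sign change, $H_{\operatorname{Re}p}$ is automatically nonzero and non-radial, since otherwise the arc would lie in a ray. For a differential operator of order $r$, the map $\xi\mapsto-\xi$ turns a change from $+$ to $-$ into a change from $-$ to $+$ for $(-1)^rP$. So both changes are excluded.

Let $Q$ be obstructive. By Proposition 7, either $\{a,b\}\neq0$ at a point of $Z$, or $Q$ has type C, or $Q$ has type S.

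### 3.1 The first two cases

In the first case $b$ changes sign along an integral curve of $H_a$ in $\{a=0\}$.

The same is true for type C, after multiplying $P$ by a constant. Indeed, let $a=km+l^2$, $b=kl$ and $\kappa=\{k,l\}$. Along $H_a$,
$$\dot l=\kappa m,\qquad\dot k=\{m,k\}k-2\kappa l.$$
Starting from $k=l=0$, $m=1$, we obtain $b=-\kappa^3t^3+O(t^4)$.

As in [M2], we pass to nearby simple characteristics. The functions $p_\varepsilon(X)=\varepsilon^{-2}p(\rho+\varepsilon X)$ converge to $Q$ in $C^\infty_{\rm loc}$. On a compact arc with a sign change, $da\neq0$. By the implicit function theorem and continuous dependence for ODEs, this arc is a uniform limit of null bicharacteristic arcs of $\operatorname{Re}p_\varepsilon$. For small $\varepsilon$, $\operatorname{Im}p_\varepsilon$ takes both signs on them. Their images under $X\mapsto\rho+\varepsilon X$ are null bicharacteristic arcs of $\operatorname{Re}p$ shrinking to $\rho$. So (N2) fails.

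### 3.2 Type S

Here the obstruction is an index, as in Sjöstrand's study of quadratic operators [Sj]. Let $x_0=0\in\mathbb R^n$, let $P$ have order $r$, and cut off its coefficients outside a neighbourhood of $0$.

The Hessian of $P^*$ also has type S. Replacing $\xi_0$ by $-\xi_0$ composes it with an antisymplectic map, up to sign, and this interchanges $|\alpha|$ and $|\beta|$. So we may assume that $P^*$ has Hessian $\alpha z^2+\beta\bar z^2$ with $|\alpha|>|\beta|$.

Put $(S_\lambda f)(x)=e^{i\lambda^2x\cdot\xi_0}f(\lambda x)$. For every $J$, Taylor's formula gives
$$S_\lambda^{-1}P^*S_\lambda=\lambda^{2r-2}\Big(\sum_{j<J}\lambda^{-j}P_j+\lambda^{-J}P_{J,\lambda}\Big).$$
The $P_j$ are differential operators with polynomial coefficients. The $P_{J,\lambda}$ are equicontinuous on $\mathcal S(\mathbb R^n)$ for $\lambda\geq1$. The operator $P_0$ is the Weyl quantization of the Hessian plus a constant.

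We claim that $P_0:\mathcal S\to\mathcal S$ is surjective and not injective. By metaplectic invariance [H2, Theorem 18.5.9], we may assume that
$$\tfrac12P_0=\alpha E^2+\beta E^{*2}+\gamma,\qquad E=(y_1+\partial_{y_1})/\sqrt2.$$
Expand in Hermite functions of $y_1$, with coefficients in $\mathcal S(\mathbb R^{n-1})$. The equation $\frac12P_0f=g$ becomes
$$\alpha\sqrt{(j+1)(j+2)}\,f_{j+2}+\gamma f_j+\beta\sqrt{j(j-1)}\,f_{j-2}=g_j,\qquad j\geq0.$$
Choose $f_0,f_1$ freely and solve recursively. Fix a seminorm $|\cdot|$, an exponent $M$, and $\theta$ with $|\beta/\alpha|<\theta<1$. The numbers $F_j=(1+j)^M|f_j|$ satisfy
$$F_{j+2}\le\theta\max(F_j,F_{j-2})+C$$
for large $j$, so they are bounded. Thus $f\in\mathcal S$, and the claim follows.

Choose $0\neq f^{(0)}\in\ker P_0$, and solve $P_0f^{(j)}=-\sum_{i=1}^jP_if^{(j-i)}$ successively in $\mathcal S$. Let $\chi\in C_0^\infty(\omega)$ equal 1 near $0$, and set
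$$v=\chi S_\lambda\sum_{j<J}\lambda^{-j}f^{(j)},\qquad g=\chi S_\lambda f^{(0)}.$$
Then $\lambda^n(g,v)\to\|f^{(0)}\|^2$ as $\lambda\to\infty$. The right side of (N1) is $O(\lambda^{4N+2r-2-J})$. So (N1) fails for large $J$. This proves Theorem 1(1). ∎

## 4. Solvability: proofs of Theorems 1(2) and 3

Fix a bounded open neighbourhood $\Omega$ of $0$ in $\mathbb H_d$. Let $\varphi\in C_0^\infty(\Omega)$. We write $\|\cdot\|_s$ for Euclidean Sobolev norms and $\|\cdot\|$ for $L^2$ norms.

By the Hahn–Banach theorem, an estimate
$$\|\varphi\|_{-1}\le C\|L\varphi\|_s\tag{3}$$
implies local solvability of $L^*$. Now $L_Q^*=L_{\bar Q}$, and all our hypotheses are invariant under complex conjugation. So it suffices to prove (3) for $L=L_Q$, or for $L=L_Q+\alpha T$. We may multiply $Q$ by a nonzero constant. We may also change symplectic coordinates, since such changes induce automorphisms of $\mathbb H_d$ fixing $T$.

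We use three elementary facts.

- For quadratic forms $f,g$ we have $[L_f,L_g]=-iTL_{\{f,g\}}$.
- The Poincaré inequalities $\|\varphi\|\le C\|T\varphi\|$ and $\|\varphi\|\le C\|\hat k\varphi\|$ hold for real $k\neq0$. For a constant vector field the same inequality holds in $H^{-1}$. All follow by integrating along the flow.
- The right-invariant fields $\partial_{x_j}-x_j'\partial_t$, $\partial_{x_j'}$, $\partial_t$ form a frame and commute with $T$ and all $\hat k$. We denote their monomials by $\tilde X^\beta$.

### 4.1 Condition (a) fails

We may assume that $a=\sum w_j^2$ with $w_1\ne0$. Then $\operatorname{Re}(L_Q\varphi,\varphi)=\sum\|\hat w_j\varphi\|^2\ge c\|\varphi\|^2$, and (3) follows.

### 4.2 Condition (b) fails and $Q$ is not diagonal

Call a real quadratic form $q$ *compact* if $\operatorname{ad}q=\{q,\cdot\}$, acting on complex linear forms, is semisimple with purely imaginary spectrum. We first show that
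$$\|\varphi\|\le C\|L_q\varphi\|_3\qquad\text{if $q$ is not compact.}\tag{4}$$

There are two possibilities. Either there is a linear form $z\ne0$ with $\{q,z\}=\mu z$ and $\operatorname{Re}\mu\ne0$. Or there are $z\neq0$, $w$ and an imaginary $\mu$ with $\{q,z\}=\mu z$ and $\{q,w\}=\mu w+z$. Put $g=|z|^2/(2\operatorname{Re}\mu)$ or $g=\operatorname{Re}(w\bar z)$, respectively. Then $\{q,g\}=|z|^2$. Writing $z=z_1+iz_2$, we get
$$\sum_j\|T\hat z_j\varphi\|^2=(i[L_q,TL_g]\varphi,\varphi)\le2\|TL_gL_q\varphi\|\,\|\varphi\|.$$
The Poincaré inequalities now give (4).

Since (b) fails, $\mathcal P$ is a Lie algebra of dimension at most two.

- If it is not abelian, we can arrange that $\{a,b\}=\kappa b\ne0$. All powers of $\operatorname{ad}b$ then have trace zero. So $\operatorname{ad}b$ is nilpotent and nonzero, and $b$ is not compact.
- If it is abelian, it also has a noncompact element. Otherwise its flows would lie in a compact torus of the symplectic group. That torus is conjugate into the standard maximal torus, so $Q$ would be diagonal.

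We may therefore assume that $\{a,b\}=\kappa b$, with $\kappa\in\mathbb R$ and $b$ not compact. The commutator formula gives
$$\operatorname{Im}\big(L_Q\varphi,(L_b-\tfrac\kappa2T)\varphi\big)=\|L_b\varphi\|^2.$$
Apply this to $\tilde X^\beta\varphi$ for $|\beta|\le3$, and move all derivatives to the first factor. With (4), we obtain
$$\|\varphi\|^2\le C\|L_b\varphi\|_3^2\le C'\|L_Q\varphi\|_8\|\varphi\|.$$
This proves (3).

### 4.3 Reduction to $\mathbb R^d$, and diagonal forms

Let $\tilde\varphi(y,x',\lambda)$ be the unitary Fourier transform of $\varphi$ in $(x,t)$. For $\lambda\ne0$ and $z\in\mathbb R^d$ put
$$u_{\lambda,z}(y)=|\lambda|^{d/4}\,\tilde\varphi\big(|\lambda|^{1/2}y,\ z+|\lambda|^{1/2}y/\lambda,\ \lambda\big).$$
Each $u_{\lambda,z}$ lies in $C_0^\infty(\mathbb R^d)$. The map $\varphi\mapsto u$ extends to a unitary map onto $L^2(dy\,dz\,d\lambda)$. With $\pm=\operatorname{sgn}\lambda$, it transforms
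$$\hat y_j\mapsto|\lambda|^{1/2}y_j,\qquad\hat\eta_j\mapsto\pm|\lambda|^{1/2}D_{y_j},\qquad T\mapsto\lambda,\qquad L_Q\mapsto|\lambda|Q_\pm,$$
where $Q_\pm$ is the Weyl quantization of $Q(y,\pm\eta)$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$.

**Lemma 8.** Suppose that for some $j$ and both signs,
$$\|y_j\langle y\rangle^{-1}u\|\le C\|\langle y\rangle Q_\pm u\|,\qquad u\in C_0^\infty(\mathbb R^d).\tag{5}$$
Then (3) holds for $L_Q$.

*Proof.* Apply (5) to $\lambda^2u_{\lambda,z}$, square, and integrate in $(\lambda,z)$. With $W=(|D_t|+|D_x|^2)^{1/2}$ this gives
$$\|W^{-1}T^2D_{x_j}\varphi\|\le C\||T|^{1/2}WL_Q\varphi\|.$$
Hence $\|T^2D_{x_j}\varphi\|_{-1}\le C\|L_Q\varphi\|_2$. Now apply the Poincaré inequality in $H^{-1}$ three times. ∎

Let $Q$ be diagonal. Put $\mu_k=\sum\lambda_j(2k_j+1)$ and $K=2+|k|$. On the Hermite function $h_k(y)$, the operator $L=L_Q+\alpha T$ acts by $|\lambda|(\mu_k\pm\alpha)$, and $\Delta=L_{|y|^2+|\eta|^2}$ acts by $|\lambda|(2|k|+d)$.

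*Sufficiency.* If $|\mu_k\pm\alpha|\ge cK^{-N}$ for all $k$, with $N$ an integer, then $\|T^{N+1}\varphi\|\le C\|\Delta^NL\varphi\|$. This gives (3). By the Borel–Cantelli lemma, the condition holds with $N=d$ for almost every $\alpha\in\mathbb C$.

*Necessity for $\alpha=0$.* Suppose that $L_Q$ is locally solvable. By (N1), $\|\varphi\|_{-N}\le C\|L_Q^*\varphi\|_N$ for some $N$ and all $\varphi$ supported near $0$. Applying this to $\tilde X^\beta\varphi$, $|\beta|\leq N$, gives
$$\|\varphi\|\le C\|L_Q^*\varphi\|_s,\qquad s=2N.\tag{6}$$

Fix $\psi\in C_0^\infty((1,2)\times\mathbb R^d)$ of norm one, and let $\varphi_k$ correspond to $u_{\lambda,z}(y)=h_k(y)\psi(\lambda,z)$. Then $\varphi_k$ is a Schwartz function of norm one, and $L_Q^*\varphi_k=\bar\mu_kT\varphi_k$. The Hermite recurrence relations give
$$\|(x,x',t)^\beta\partial^\gamma\varphi_k\|\le C_{\beta\gamma}K^{|\beta|+|\gamma|}.$$
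For $R\ge1$, insert $\chi\cdot R^{d+1}\varphi_k(Rx,Rx',R^2t)$ into (6), where $\chi$ is a fixed cutoff equal to 1 near $0$. For every $J$ we obtain
$$1\le C(KR^2)^{s+1}\big(|\mu_k|+C_J(K/R)^J\big).$$
Take $J=5(s+1)$ and $R=R_0K^2$, with $R_0$ large and independent of $k$. The second term then contributes at most $\frac12$. Hence $|\mu_k|\ge cK^{-5(s+1)}$.

This proves both theorems for diagonal forms. It remains to treat types B and H under (a) and (b).

### 4.4 An evolution estimate

Write $y=(y_1,y_2,y'')$ and $M=y_1+iy_2$.

**Lemma 9.** Let $Q=\kappa\eta_1M+F$ with $\kappa\in\mathbb R\setminus\{0\}$. Then (5) holds with $j=2$ in each of the following cases.

1. $F$ is a sum of squares of real linear forms not involving $\eta_1,\eta_2$.
2. $F=F(y)$, and for each fixed $(y_2,y'')$ the function $y_1\mapsto\operatorname{Im}(\overline MF)$ does not change sign.

*Proof.* The hypotheses are invariant under $\eta\mapsto-\eta$, so we consider only $Q_+$. Fix $y_2\ne0$. In case 1, regard $u$ as a function of $y_1$ with values in $L^2(dy'')$. In case 2, fix $y''$ as well, so that the values are in $\mathbb C$. Denote the norm of the values by $|\cdot|$.

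Put $v=M^{1/2}u$. The Weyl quantization of $\eta_1M$ is $M^{1/2}D_{y_1}M^{1/2}$, and the Weyl quantization $F_+$ of $F$ commutes with $M$. Hence
$$\kappa D_{y_1}v+M^{-1}F_+v=M^{-1/2}Q_+u.$$
It follows that
$$\tfrac\kappa2\,\partial_{y_1}|v|^2=\operatorname{Im}(M^{-1}F_+v,v)-\operatorname{Im}(M^{-1/2}Q_+u,v).$$
In both cases the first term on the right does not change sign as $y_1$ varies. Integrating from $+\infty$ or from $-\infty$, according to that sign, gives
$$\sup_{y_1}|v|\le\frac2{|\kappa|}\int|M^{-1/2}Q_+u|\,dy_1.$$
Since $|M|\ge|y_2|$, the Cauchy–Schwarz inequality yields
$$y_2^2\sup_{y_1}|u|^2\le C\int\langle y_1\rangle^2|Q_+u|^2\,dy_1.$$
As $\langle y_1\rangle^{-2}$ is integrable, integration in the fixed variables proves (5). ∎

### 4.5 Type H

Let $Q=a+ikl$ be as in the definition. We first find a normal form.

By (a), the open cone $\Gamma=\{a<0,\ k>0\}$ is nonempty. Since $k\ne0$ wherever $a<0$, we have $\{a<0\}=\Gamma\cup(-\Gamma)$, and the flow of $H_a$ preserves $\Gamma$.

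Let $\Gamma^*$ be the cone of linear forms that are nonnegative on $\Gamma$. It is closed, convex and pointed, and it contains $k$. It is preserved by $e^{t\operatorname{ad}a}$, and hence, for large $t_0$, by
$$(t_0-\operatorname{ad}a)^{-1}=\int_0^\infty e^{-t_0t}e^{t\operatorname{ad}a}\,dt.$$
Apply Brouwer's theorem on a compact base of $\Gamma^*$, as in the proof of the Perron–Frobenius theorem. This gives $0\ne m\in\Gamma^*$ with $\{a,m\}\in\mathbb Rm$.

The form $m$ is not a multiple of $k$, since otherwise $\{a,kl\}\in\mathbb Rkl$, contrary to (b). Also $m>0$ on the open set $\Gamma$, so $a\ge0$ on $\{m=0\}$. By Lemma 5, $a=F+tkm$, where $F=\sum w_j^2$ is a sum of squares of real linear forms. By (a), $t\neq0$. After rescaling $m$,
$$Q=F+k(m+il).$$

We have $\{F,m\}\in\mathbb Rm$, so $2F(H_m)=H_m^2F=0$. Thus $m$ commutes with every $w_j$. Likewise $a(H_l)=k(H_l)=0$ gives $F(H_l)=0$, so $l$ commutes with every $w_j$. Finally, $0=\{l,a\}=k\{l,m\}$, so $l$ commutes with $m$.

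If $\kappa=\{k,m\}\ne0$, choose symplectic coordinates with $y_1=m$, $\eta_1=k/\kappa$ and $y_2=l$. Lemma 9(1) and Lemma 8 give (3).

If $\{k,m\}=0$, then $F\ne0$ by (b), and $\hat l,\hat m$ commute with $\hat k$ and all $\hat w_j$. Therefore
$$\operatorname{Im}\big(\hat l(\hat m-i\hat l)L_Q\varphi,\varphi\big)=-\sum_j\|\hat l\hat w_j\varphi\|^2.$$
The Poincaré inequalities give $\|\varphi\|\le C\|L_Q\varphi\|_2$.

### 4.6 Type B

A real change of the basis $w_1,w_2$ multiplies $\operatorname{Im}(\overline{M_1}M_2)$ by a nonzero constant. By (b), the matrix $(\{w_i,u_j\})$ is not zero.

**The matrix has rank one.** Choose bases in which only $\{w_1,u_1\}$ is nonzero.

The form $M_1$ is not a multiple of a real form. Otherwise we could take it real. Semidefiniteness of $M_1\operatorname{Im}M_2$ would then force $\operatorname{Im}M_2\in\mathbb RM_1$. So $b$ would be a multiple of $w_2M_1$, and $\{a,b\}=\{w_1,M_1\}b$, contrary to (b).

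After multiplying $Q$ by a constant, we therefore have $M_1=m+il$, with $m\in u_1+\mathbb Ru_2$ and $0\ne l\in\mathbb Ru_2$. Choose symplectic coordinates in which $y_1=m$, $y_2=l$, $w_1=\kappa\eta_1$, and $w_2$ depends only on $(y_2,y'')$. Lemma 9(2) applies with $F=w_2M_2$, and Lemma 8 gives (3).

**The matrix has rank two.** We may take $u_j=y_j$ and $w_j=\eta_j$. The other variables are parameters, so we work on $\mathbb R^2$. There $Q=\eta\cdot\Lambda y$ for a complex matrix $\Lambda$, and $Q_-=-Q_+$. In the coordinates $y=e^s(\cos\theta,\sin\theta)$,
$$iQ_+=r(\theta)\partial_s+q(\theta)\partial_\theta+\tfrac12\operatorname{tr}\Lambda.$$
Here $r$ and $q$ are the radial and angular components of $\Lambda y$ on the unit circle. On that circle $\operatorname{Im}(\bar rq)=\operatorname{Im}(\overline{M_1}M_2)$.

The function $q$ has no zeros. Otherwise $\Lambda$ has a real eigenvector. After a rotation and multiplication by a constant, we would have $M_1=\alpha y_1+\beta y_2$ and $M_2=y_2$. Semidefiniteness forces $\alpha\in\mathbb R$. Then $\{a,b\}=(1-\alpha)b$, contrary to (b).

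Put $g=r/q$ and $h=\operatorname{tr}\Lambda/(2q)$. The function $\operatorname{Im}g$ has one sign and is not identically zero, so $\oint\operatorname{Im}g\ne0$. Define
$$G_\sigma=(i\sigma-\nu)g+h.$$
Choose $\nu\in(1,2)$ so that $\oint G_\sigma\notin2\pi i\mathbb Z$ for all real $\sigma$. This excludes only countably many $\nu$.

Let $v$ and $f$ be the Fourier transforms in $s$ of $e^{\nu s}u$ and $e^{\nu s}q^{-1}iQ_+u$. Then
$$\partial_\theta v+G_\sigma v=f,\qquad\operatorname{Re}G_\sigma=-\sigma\operatorname{Im}g+O(1).$$
On the closed half-line of $\sigma$ where $\sigma\operatorname{Im}g\le0$, use the identity
$$\big(1-e^{-\oint G_\sigma}\big)v(\theta)=\int_{\theta-2\pi}^\theta\exp\Big(-\int_{\theta'}^\theta G_\sigma\Big)f(\theta')\,d\theta'.$$
The kernel is bounded uniformly in $\sigma$. The factor on the left never vanishes, and it tends to 1 as $|\sigma|\to\infty$. On the other half-line, integrate over $[\theta,\theta+2\pi]$ instead.

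Thus $\|v\|_{L^2(d\theta)}\le C\|f\|_{L^2(d\theta)}$ uniformly in $\sigma$. By Plancherel's theorem,
$$\||y|^{\nu-1}u\|\le C\||y|^{\nu-1}Q_\pm u\|.$$
Since $|y_1|\langle y\rangle^{-1}\le|y|^{\nu-1}\le\langle y\rangle$, integration in the parameters gives (5), and hence (3).

All non-obstructive forms have now been treated. This proves Theorem 1(2) and, together with Theorem 1(1), Theorem 3. ∎

## 5. The corollaries

**Proof of Corollary 2.** Forms of types B, S and C depend on at most four real linear forms, so they have $\operatorname{codim}\mathcal K\le4$.

For type H, minrank $=2$ and $0\neq H_l\in\mathcal K$. Moreover $l$ vanishes on $\mathcal K\subset\ker(kl)$, so $H_l$ is symplectically orthogonal to $\mathcal K$. Thus $\mathcal K$ is neither zero nor symplectic.

The hypotheses therefore exclude all four types. So $Q$ is obstructive, and Proposition 7 gives the required common zero.

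For sharpness, consider the following forms. Each satisfies (a) and (b), and each $L_Q$ is locally solvable by Section 4.

| $Q$ | Type | minrank | maxrank | $\mathcal K$ |
|---|---|---|---|---|
| $(y_1+iy_2)(\eta_1+i\eta_2)$ | B | 4 | 4 | $0$ |
| $\eta_1(y_2+iy_1)+\eta_2y_1$ | B | 2 | 4 | $0$ |
| $\eta_1^2-y_1^2+\sum_{j=2}^{d-1}(y_j^2+\eta_j^2)+iy_1y_d$, $d\ge2$ | H | 2 | $2d-1$ | a line |

The first example comes from [KM]. The third appears in [M1] as a counterexample to the algebraic statement about common zeros. Section 4.5 shows that its operator is in fact locally solvable. ∎

**Proof of Corollary 4.** The operators in question, with arbitrary lower order terms, have a Hessian $Q=\eta\cdot\Lambda y$ satisfying (b). Real bilinear forms change sign under $\eta\mapsto-\eta$, so (a) holds.

Type H is impossible. If $kl$ is bilinear, then $k$ depends only on $y$ or only on $\eta$. The hyperplane $\{k=0\}$ is then invariant under $\eta\mapsto-\eta$, so $a$, being nonnegative there, vanishes there. Thus $a=km$ and $\{a,kl\}=\{m,k\}kl$, contrary to (b).

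For type B, the forms $u_j,w_j$ span a space of dimension at most four on which the bracket is not zero. Such a space lies in a symplectic subspace of dimension at most six. Hence the operator lives on a Heisenberg group $\mathbb H_{d'}$ with $d'\le3$. For $d\ge4$ this is excluded by hypothesis. So $Q$ is obstructive, and Theorem 1 applies. ∎
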